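\documentclass[journal,12pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\F}{\mathbb{F}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Hom}{\operatorname{Hom}}

\title{MSR Codes from Elliptic Curves and Clifford Algebras: The Duursma--Wang Conjecture and Beyond}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An $(n,k,d)$ minimum storage regenerating (MSR) code rebuilds any one of its $n$ disks from any $d$ others with the least possible download. Its main cost is the strip size, or sub-packetization. Let $r=d-k+1$ and $p=\lceil (k-1)/r\rceil$. Duursma and Wang conjectured that strip size $\binom{pr}{p}$ suffices for all parameters, however large $n$ is. This was known for $p\le3$ and in finitely many further cases. In this paper, we prove the conjecture in every characteristic, using vector bundles on an elliptic curve. For $d=k+1$ we go well below the conjectured value: Clifford algebras give explicit codes of every length with strip size $2^{\lfloor k/2\rfloor}$ instead of $\Theta(2^k/\sqrt{k})$, over fields of size $O(n^3)$. Finally, we show that there is no such gain for large $r$. If $p$ is fixed, $k=pr+1$ and $r\to\infty$, then $\binom{pr}{p}$ is optimal up to a factor $1+o(1)$ among sufficiently long linear codes in which the message of a helper does not depend on the other helpers.
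\end{abstract}

\section{Introduction}

A storage system protected by an $(n,k)$ maximum distance separable (MDS) code can recover its data from any $k$ of its $n$ disks. Its everyday task, however, is to rebuild a single disk. Suppose that each disk holds a strip of $\alpha$ blocks and that $d$ surviving disks help equally. Each helper must then send at least $\alpha/r$ blocks, where $r=d-k+1$ \cite{dimakis}. Codes that meet this bound for every failed disk and every set of helpers are called MSR codes.

The difficulty is to keep $\alpha$ small. The MDR codes of Wang, Yin and Wang \cite{mdr} extend efficient RAID-6 repair from the data disks to the row parity disk with $\alpha=2^k$, and their authors name the strip size as the main drawback. For MSR codes in general, the question is settled when $d\ge2k-2$. There the product-matrix codes \cite{pm} have the smallest conceivable value $\alpha=r$, for every $n$. These codes have rate at most about $1/2$, while storage systems usually run at higher rates.

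Duursma and Wang \cite{dw} proposed an extension of the product-matrix codes to all rates. With $p=\lceil(k-1)/r\rceil$, its strip size is
\[
\alpha=\binom{pr}{p}.
\]
This value does not depend on $n$, and it is polynomial in $k$ when the ratio $k/d<1$ is fixed. Their code can be repaired provided that a certain determinant of order $(p+1)\alpha$ is nonzero. They verified this by computer for small $\alpha$ and conjectured it in general.

This paper proves the conjecture and studies whether its value is the best possible. The results are as follows.

1) We prove that the determinant is a nonzero polynomial for all $p$ and $r$, in every characteristic (Theorem~\ref{thm:det}). Hence $(n,k,d)$ MSR codes with strip size $\binom{pr}{p}$ exist for all $n>d\ge k\ge2$, over every sufficiently large field (Theorem~\ref{thm:main}).

2) For $d=k+1$, which is the repair degree of RAID-6, we construct explicit MSR codes of every length with $\alpha=2^{\lfloor k/2\rfloor}$ (Theorem~\ref{thm:clifford}). This is roughly the square root of the conjectured value. For example, with five data disks and any number of parity disks, four blocks per disk suffice, and any six survivors rebuild a disk by sending two blocks each.

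3) We prove a matching lower bound for large $r$ (Theorem~\ref{thm:lower}). Fix $p$ and let $k=pr+1$. Then every sufficiently long linear MSR code with helper-independent repair has $\alpha\ge(1-o(1))\binom{pr}{p}$ as $r\to\infty$. Both of our constructions have helper-independent repair.

\vspace{2mm}
Section~\ref{sec:related} discusses earlier work, and Section~\ref{sec:prelim} fixes the definitions. Section~\ref{sec:approach} contains the elliptic curve argument, which Section~\ref{sec:construction} turns into codes. The codes for $d=k+1$ are given in Section~\ref{sec:clifford} and the lower bound in Section~\ref{sec:lower}. Section~\ref{sec:discussion} describes the limitations of the results, and Section~\ref{sec:conclusion} concludes.

\section{Related Work}\label{sec:related}

Constructions of high-rate MSR codes fall into two groups. In the first group the strip size is exponential in $n/r$. Ye and Barg \cite{yebarg} obtained $r^{\lceil n/r\rceil}$ for $d=n-1$, with optimal disk reads. Wang, Li, Hu and Ye \cite{wlhy} obtained $2^{\lceil n/3\rceil}$ for $d=k+1$, and Li, Wang, Hu and Ye \cite{lwhy} obtained $r^{\lceil n/(r+1)\rceil}$ for every $d$. If $d=n-1$ and only the data disks need optimal repair, then $r^{\lceil k/(r+1)\rceil}$ is enough \cite{wtb}.

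In the second group the strip size is independent of $n$. Besides the product-matrix codes, this group contains the cascade codes of Elyasi and Mohajer \cite{cascade}, with $\alpha=r^k$, and the Atrahasis codes of Duursma and Wang \cite{dw}. The existence of Atrahasis codes for all parameters is Conjecture~5 in the arXiv version of \cite{dw}. The journal version asks for the nonvanishing of the determinant as Open Problem~5, and reports a computer verification for $\alpha\le10011$. Very recently, K.~Wang {\em et al.} \cite{sym} proved nonvanishing for $p=2,3$ and all $r$, and for $p=4,5$ when $r=2$. They use Koszul syzygies and perturbation arguments adapted to each case. They also showed that a natural choice of coefficients, on a rational normal curve, makes the determinant vanish whenever $p,r\ge2$.

On the converse side, Tamo, Wang and Bruck \cite{twb} reduced optimal repair to a condition on a family of subspaces. Alrabiah and Guruswami \cite{ag} counted the linear maps that preserve such a family and proved $\alpha\ge\exp(\Omega(k/r))$ for $r\ge2$. This bound is a constant when $p$ is fixed. Stronger bounds are known for codes whose helpers read only what they send \cite{bvk}.

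The code of Section~\ref{sec:construction} is that of Duursma and Wang, written in the polynomial form used in \cite{sym}. What is new there is the proof that it can always be repaired. The proof relies on a classical fact, going back to Atiyah \cite{atiyah} and Oda \cite{oda}: an elliptic curve carries bundles of fractional slope that split into line bundles of equal degree on an unramified cover. The constraint that defines the codes of Section~\ref{sec:clifford} is known in physics as the gamma-trace condition on a vector-spinor \cite{rs}. To our knowledge, it has not been used for storage codes. Our lower bound starts from the reduction of \cite{twb} and borrows from \cite{ag} the idea of counting maps. Table~\ref{tab:comparison} compares the constructions.

\begin{table}[!htb]
\centering
\caption{MSR codes that repair every disk, with $r=d-k+1$ and $p=\lceil(k-1)/r\rceil$.}
\label{tab:comparison}
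\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|l|c|c|c|}
\hline
 & {\bfseries Parameters} & {\bfseries Strip Size} & {\bfseries Independent of $n$}\\
\hline
Product-matrix \cite{pm} & $p=1$ & $r$ & yes\\ \hline
Ye--Barg \cite{yebarg} & $d=n-1$ & $r^{\lceil n/r\rceil}$ & no\\ \hline
Li {\em et al.} \cite{lwhy} & all & $r^{\lceil n/(r+1)\rceil}$ & no\\ \hline
Cascade \cite{cascade} & all & $r^k$ & yes\\ \hline
Duursma--Wang \cite{dw} & $\alpha\le10011$ & $\binom{pr}{p}$ & yes\\ \hline
K.~Wang {\em et al.} \cite{sym} & $p\le3$, or $r=2$ and $p\le5$ & $\binom{pr}{p}$ & yes\\ \hline
Theorem~\ref{thm:main} & all & $\binom{pr}{p}$ & yes\\ \hline
Theorem~\ref{thm:clifford} & $r=2$ & $2^{\lfloor k/2\rfloor}$ & yes\\ \hline
\end{tabular}
\end{table}

\section{Preliminaries and Notations}\label{sec:prelim}

\subsection{MSR Codes}
Let $n>d\ge k\ge2$ and $r=d-k+1$. An {\em $(n,k,d,\alpha)$ MSR code} over a field $\F$ encodes a file in $\F^{k\alpha}$ on $n$ disks. Each disk stores $\alpha$ linear functions of the file, and two conditions hold.
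\begin{itemize}
\item The contents of any $k$ disks determine the file.
\item For any disk $f$ and any $d$ other disks, each of these $d$ helpers can send $\beta=\alpha/r$ linear functions of its content so that the messages determine the content of $f$.
\end{itemize}
Repair is {\em helper-independent} if the message from $h$ to $f$ is the same for all helper sets containing $h$.

We use the standard shortening operation \cite{pm,dw}. Given an $(n+1,k+1,d+1,\alpha)$ MSR code, keep only the files for which the last disk stores zero, and delete that disk. Its content and its messages are known, so it can still take part in every decoding and every repair. The result is an $(n,k,d,\alpha)$ MSR code over the same field, and helper independence is preserved.

\subsection{Elliptic Curves}
Let $\K$ be an algebraically closed field. For a vector bundle $B$ on a curve over $\K$, we write $h^i(B)=\dim H^i(B)$ and denote the dual bundle by $B^*$. We need the following standard facts \cite[Ch.~III and V]{silverman}, \cite{atiyah}.

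E1) On an elliptic curve, $h^0(B)-h^1(B)=\deg B$ and $h^1(B)=h^0(B^*)$. A line bundle of degree at most zero has no nonzero section unless it is trivial. Every degree is attained by infinitely many non-isomorphic line bundles.

E2) For every integer $p\ge1$ there is an elliptic curve $C$ over $\K$ whose group of points has a subgroup $G$ of order $p$. Any curve will do in characteristic zero, and any ordinary curve in positive characteristic. The quotient map $\pi:C\to E=C/G$ is an unramified Galois cover of elliptic curves. Hence, for a line bundle $N$ on $C$, the bundle $\pi^*\pi_*N$ is the direct sum of the $p$ translates of $N$ by $G$.

E3) On isomorphism classes of line bundles, $\pi^*$ multiplies degrees by $p$ and has finite fibers.

\subsection{Notations}
We write $[n]=\{1,\dots,n\}$, and $\Lambda^jW$ for the $j$-th exterior power of $W$. The letter $p$ denotes an arbitrary positive integer and is unrelated to the characteristic. In Sections~\ref{sec:approach} and~\ref{sec:construction}, until the shortening step, the parameters are
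\begin{equation}\label{eq:param}
t=p+1,\qquad k=pr+1,\qquad d=tr,\qquad
\alpha=\binom{pr}{p},\qquad \beta=\binom{pr-1}{p-1}=\frac{\alpha}{r}.
\end{equation}

\section{The Elliptic Curve Approach}\label{sec:approach}

\subsection{Repair as a Spanning Problem}
Let $\K$ be algebraically closed and let $W=\K^{pr}$. We look for vectors $x_1,\dots,x_d\in\K^t$ and $w_1,\dots,w_d\in W$ such that
\begin{equation}\label{eq:span}
\sum_{h=1}^{d}x_h\otimes\bigl(w_h\wedge\Lambda^{p-1}W\bigr)=\K^t\otimes\Lambda^pW .
\end{equation}
Section~\ref{sec:construction} will show that this is the condition needed for repair. For $w_h\ne0$, the space $w_h\wedge\Lambda^{p-1}W$ has dimension $\beta$. Since $d\beta=t\alpha$, it is enough to show that there is no nontrivial linear relation among the $d$ summands.

We will attach to each helper a point of a curve. A relation then becomes a global section of a vector bundle of degree zero, and we must arrange that this bundle has no sections. For this we need a bundle whose degree is $(p+1)/p$ times its rank and is evenly distributed. On the projective line every bundle is a sum of line bundles, so the degree cannot be evenly distributed when $p\ge2$. On an elliptic curve it can.

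\subsection{Bundles That Split on a Cover}
Fix $\pi:C\to E$ of degree $p$ as in E2. Call a bundle $B$ on $E$ {\em balanced of slope $\mu$} if $\pi^*B$ is a direct sum of line bundles, all of degree $p\mu$. In that case $\deg B=\mu\operatorname{rank}B$. The definition shows that $B^{\oplus r}$, $B^*$, $\Lambda^jB$ and $B\otimes L$, for a line bundle $L$, are balanced of slopes $\mu$, $-\mu$, $j\mu$ and $\mu+\deg L$, respectively.

\begin{lemma}\label{lem:vanish}
Let $B$ be balanced of slope $\mu$.

1) If $\mu<0$, then $h^0(B)=0$. If $\mu>0$, then $h^1(B)=0$.

2) If $\mu$ is an integer, then $h^0(B\otimes L^{-1})=0$ for some line bundle $L$ of degree $\mu$.
\end{lemma}
\begin{IEEEproof}
Write $\pi^*B=\bigoplus_jN_j$. A nonzero section on $E$ pulls back to a nonzero section on $C$. If $\mu<0$, no $N_j$ has a nonzero section, so $h^0(B)=0$. The second claim of 1) follows from $h^1(B)=h^0(B^*)$.

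For 2), E1 and E3 give a line bundle $L$ of degree $\mu$ such that $\pi^*L$ is isomorphic to none of the $N_j$. Then $\pi^*(B\otimes L^{-1})$ is a sum of nontrivial line bundles of degree zero, and it has no nonzero section.
\end{IEEEproof}

The next lemma provides the building block. Here $\cO$ is the structure sheaf of $E$.

\begin{lemma}\label{lem:block}
There is a balanced bundle $B$ of rank $p$ and slope $t/p$ with the following property. For every finite set $Z\subset E$, there are $t$ distinct points outside $Z$ and an injection of sheaves $\K^p\otimes\cO\to B$ such that

1) the cokernel has length one at each of these points and is zero elsewhere;

2) the kernels of the maps on the fibers at these points are $t$ lines in $\K^p$, any $p$ of which are independent.
\end{lemma}
\begin{IEEEproof}
Let $B=\pi_*N$, where $N$ is a line bundle of degree $t$ on $C$. By E2, $B$ is balanced of rank $p$ and slope $t/p$. Lemma~\ref{lem:vanish} and E1 give $h^0(B)=t$. For each point $P$, the bundle $B(-P)$ is balanced of slope $1/p$, so $h^1(B(-P))=0$. Hence $B$ is generated by its global sections, and we have an exact sequence
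\[
0\longrightarrow M^{-1}\longrightarrow H^0(B)\otimes\cO\longrightarrow B\longrightarrow0,
\]
where $M$ is a line bundle of degree $t$. Dualize it and take sections. Since $h^0(B^*)=0$, the map $H^0(B)^*\to H^0(M)$ is injective, and it is bijective because both sides have dimension $t$. We therefore identify $H^0(B)$ with $H^0(M)^*$. The kernel of the map from $H^0(B)$ to the fiber of $B$ at $P$ is then spanned by the functional $\mathrm{ev}_P$ that evaluates sections of $M$ at $P$.

There is a section $s$ of $M$ with $t$ distinct zeros outside $Z$. Indeed, prescribe $t-2$ distinct zeros outside $Z$. The remaining two can be $P$ and $c-P$ in the group law of $E$, where $c$ is fixed and $P$ is arbitrary, and only finitely many $P$ are unsuitable.

Let $W_s\subset H^0(M)^*$ be the $p$-dimensional space of functionals that vanish on $s$. The cokernel of $W_s\otimes\cO\to B$ is the quotient of $H^0(B)\otimes\cO$ by both $W_s\otimes\cO$ and $M^{-1}$. It thus equals the cokernel of $s:M^{-1}\to\cO$, which proves 1). The map $W_s\otimes\cO\to B$ is injective because it is generically an isomorphism. At a zero $P$ of $s$, its kernel on the fiber is spanned by $\mathrm{ev}_P\in W_s$. By E1, the sections of $M$ that vanish at $p$ given points form a space of dimension $t-p$. So any $p$ of the functionals $\mathrm{ev}_P$ are independent, which proves 2).
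\end{IEEEproof}

\subsection{Solution of the Spanning Problem}
For $a\in\K$, let $w(a)=(1,a,\dots,a^{pr-1})\in W$.

\begin{theorem}\label{thm:span}
For all $p,r\ge1$ and every algebraically closed field $\K$, there are $x_1,\dots,x_d\in\K^t$ and $a_1,\dots,a_d\in\K$ such that (\ref{eq:span}) holds with $w_h=w(a_h)$.
\end{theorem}
\begin{IEEEproof}
We first find a solution of (\ref{eq:span}), and then move its vectors $w_h$ onto the curve $w(a)$.

Apply Lemma~\ref{lem:block} $r$ times, with disjoint sets of points, and take the direct sum. We obtain a decomposition $W=W_0\oplus\dots\oplus W_{r-1}$ into $p$-dimensional blocks, distinct points $P_1,\dots,P_d$, and an injection
\[
W\otimes\cO\longrightarrow F:=B^{\oplus r}.
\]
Its cokernel has length one at each $P_h$ and is zero elsewhere. Let $w_h\in W$ span the kernel on the fiber at $P_h$. Each block contains $t$ of the vectors $w_h$, any $p$ of which are independent.

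Regard the sections of $F$ as rational functions with values in $W$. Let $z$ be a local parameter at $P_h$, and extend $w_h$ to a basis $w_h,e_2,\dots,e_{pr}$ of $W$. Since $w_h$ vanishes in the fiber of $F$, the function $z^{-1}w_h$ is a local section of $F$. Since the cokernel has length one, $z^{-1}w_h,e_2,\dots,e_{pr}$ is a local basis of $F$. Taking exterior powers, we see that {\em $\Lambda^pF$ is the sheaf of $\Lambda^pW$-valued functions that have at most a simple pole at each $P_h$, with polar coefficient in $w_h\wedge\Lambda^{p-1}W$, and no other poles.}

The bundle $\Lambda^pF$ is balanced of slope $p\cdot t/p=t$, an integer. By Lemma~\ref{lem:vanish}, there is a line bundle $L$ of degree $t$ with
\begin{equation}\label{eq:nosection}
H^0(\Lambda^pF\otimes L^{-1})=0 .
\end{equation}
Put $D=P_1+\dots+P_d$, and fix a local parameter and a trivialization of $L$ at each $P_h$. Taking polar coefficients gives an exact sequence
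\[
H^0(L^{-1}(D))\longrightarrow\K^d\longrightarrow H^1(L^{-1}).
\]
By E1, $H^1(L^{-1})\cong\K^t$. Let $x_h$ be the image of the $h$-th unit vector of $\K^d$.

Suppose that $\sum_hx_h\otimes v_h=0$ with $v_h\in w_h\wedge\Lambda^{p-1}W$. Tensoring the last sequence with $\Lambda^pW$, we find a global section of $\Lambda^pW\otimes L^{-1}(D)$ with polar coefficients $v_1,\dots,v_d$. By the description of $\Lambda^pF$, it is a section of $\Lambda^pF\otimes L^{-1}$. By (\ref{eq:nosection}) it is zero, so every $v_h$ is zero. The left side of (\ref{eq:span}) therefore has dimension $d\beta=t\alpha$, and (\ref{eq:span}) holds.

It remains to replace the $w_h$ by vectors $w(a_h)$. Condition (\ref{eq:span}) is unaffected by an invertible linear map of $W$ and by rescaling the $w_h$. Up to these operations, there is only one configuration of $p+1$ vectors in $\K^p$ any $p$ of which are independent. Number the coordinates of $W$ from $0$ to $pr-1$, let $J_i=\{ip,\dots,ip+p-1\}$, and index the helpers by pairs $(i,u)$ with $0\le i<r$ and $u\in[t]$. Choose distinct nonzero $b_1,\dots,b_t\in\K$. We may then assume that the $j$-th coordinate of $w_{(i,u)}$ is $b_u^j$ for $j\in J_i$, and zero otherwise.

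Define integers $\varphi(j)$ as follows. Let $\varphi(0)=0$. Let $\varphi(j+1)-\varphi(j)$ be $2i$ if $j,j+1\in J_i$, and $2i+1$ if $j\in J_i$ and $j+1\in J_{i+1}$. Then $\varphi(j)-2ij$ attains its minimum $m_i$ exactly for $j\in J_i$. Consider the vectors
\[
w_{(i,u)}(\epsilon)=\bigl(b_u^j\,\epsilon^{\varphi(j)-2ij-m_i}\bigr)_{0\le j<pr}.
\]
They are polynomial in $\epsilon$ and equal $w_{(i,u)}$ at $\epsilon=0$. Condition (\ref{eq:span}) says that some maximal minor of a matrix is nonzero, so it also holds for some $\epsilon\ne0$. For this $\epsilon$, the vector $w_{(i,u)}(\epsilon)$ is a nonzero multiple of the image of $w(b_u\epsilon^{-2i})$ under the diagonal matrix with entries $\epsilon^{\varphi(j)}$. This matrix is the same for all helpers. Hence $a_{(i,u)}=b_u\epsilon^{-2i}$ is as required.
\end{IEEEproof}

\section{Construction for All Parameters}\label{sec:construction}

We now describe the code of \cite{dw} with the parameters (\ref{eq:param}). Let $m=k-p$. Let $\cP_j$ be the space of symmetric polynomials over $\F$ in $j$ variables with degree less than $m$ in each variable. Its dimension is $\binom{m+j-1}{j}$, so
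\[
\dim\cP_t=\binom{k}{t},\qquad\dim\cP_p=\alpha,\qquad\dim\cP_{p-1}=\beta .
\]
A file is a tuple $A=(A_1,\dots,A_t)\in\cP_t^{\,t}$, which has $t\binom kt=k\alpha$ symbols. Disk $h$ is assigned a point $a_h\in\F$ and a vector $x_h\in\F^t$. Writing $x\cdot A=\sum_ix_iA_i$, the disk stores
\[
x_h\cdot A(a_h,z_1,\dots,z_p)\in\cP_p .
\]
To help disk $f$, it substitutes $a_f$ for one variable and sends the resulting element of $\cP_{p-1}$.

Put $Q=A(a_f,z_1,\dots,z_p)\in\cP_p^{\,t}$. By symmetry, the messages from a set $H$ of $d$ helpers form the image of $Q$ under the map
\begin{equation}\label{eq:repairmap}
\cP_p^{\,t}\longrightarrow\cP_{p-1}^{\,d},\qquad
Q\longmapsto\bigl(x_h\cdot Q(a_h,z_2,\dots,z_p)\bigr)_{h\in H}.
\end{equation}
Both spaces have dimension $t\alpha$. The determinant $\Delta_H$ of (\ref{eq:repairmap}) in the monomial bases is a polynomial with integer coefficients in the $a_h$ and the entries of the $x_h$. It is a specialization of the determinant in the problem of Duursma and Wang (see \cite{sym}), so the next theorem answers that problem.

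\begin{theorem}\label{thm:det}
For all $p,r\ge1$, the polynomial $\Delta_H$ is nonzero over every field.
\end{theorem}
\begin{IEEEproof}
Pass to the algebraic closure $\K$, and take $x_h$ and $a_h$ from Theorem~\ref{thm:span}. We show that (\ref{eq:repairmap}) is injective for these values. Let $Q=(Q_1,\dots,Q_t)$ be in its kernel, and put
\[
\widetilde Q_i=Q_i\prod_{1\le u<v\le p}(z_u-z_v).
\]
This polynomial has degree less than $m+p-1=pr$ in each variable. Its coefficients therefore define a multilinear form $\omega_i$ on $W^p$ with $\omega_i(w(z_1),\dots,w(z_p))=\widetilde Q_i(z_1,\dots,z_p)$.

The form $\omega_i$ is alternating in every characteristic. Indeed, for $u<v$, the polynomial $\widetilde Q_i$ is $z_u-z_v$ times a polynomial symmetric in $z_u$ and $z_v$. So its coefficients change sign when the exponents of $z_u$ and $z_v$ are exchanged, and they vanish when these exponents are equal.

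Thus $(\omega_1,\dots,\omega_t)$ is a linear functional on $\K^t\otimes\Lambda^pW$. The vectors $w(z)$ span $W$, and $x_h\cdot Q(a_h,z_2,\dots,z_p)=0$. Hence the functional vanishes on $x_h\otimes(w(a_h)\wedge\Lambda^{p-1}W)$ for every $h\in H$. By (\ref{eq:span}) it is zero, and so $Q=0$.
\end{IEEEproof}

\begin{theorem}\label{thm:main}
Let $n>d\ge k\ge2$ and $r=d-k+1$, and let $p$ be an integer with $pr\ge k-1$. Put $\alpha=\binom{pr}{p}$, $t=p+1$ and $n'=n-d+tr$. Over every field $\F$ with
\[
|\F|>\binom{n'}{t}+p\,\alpha\binom{n'-1}{tr-1},
\]
there is an $(n,k,d,\alpha)$ MSR code with helper-independent repair.
\end{theorem}
\begin{IEEEproof}
An $(n',pr+1,tr,\alpha)$ code gives the required code after $pr+1-k$ shortenings. We may therefore assume (\ref{eq:param}) and $n=n'$. Consider the polynomial
\[
\prod_{h<h'}(a_h-a_{h'})\ \prod_{I\subset[n],\,|I|=t}\det(x_h)_{h\in I}\ \prod_{H\subset[n],\,|H|=d}\Delta_H .
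\]
It is nonzero over $\F$ by Theorem~\ref{thm:det}. A helper $h$ contributes $\beta$ rows to $\Delta_H$. Their entries are linear in $x_h$ and have degree less than $m$ in $a_h$. Since $\beta m\le\beta pr=p\alpha$, the product has degree at most $\binom nt+p\alpha\binom{n-1}{d-1}$ in each variable. This is less than $|\F|$, so the product is nonzero at some point over $\F$. We use that point to define the code.

When disk $f$ fails, the map (\ref{eq:repairmap}) is invertible for every helper set. The messages thus determine $Q$, and hence the lost content $x_f\cdot Q$. Each message has $\beta$ symbols and depends only on $h$ and $f$.

Finally, suppose that $k$ disks all store zero, and let $I$ be any $t$ of them. By symmetry, the value of $A$ at $(a_h)_{h\in I}$ is orthogonal to $x_h$ for each $h\in I$. These $t$ vectors are independent, so the value is zero. It follows that $A_i\prod_{u<v}(z_u-z_v)$ vanishes whenever all $t$ variables are among the $k$ points of these disks. This polynomial has degree less than $m+t-1=k$ in each variable, so it is zero. Hence $A=0$, and any $k$ disks determine the file.
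\end{IEEEproof}

For fixed $p$, the strip size is $\Theta(r^p)$ for every length. In comparison, for $k=pr+1$ and $r\ge p$, the codes of \cite{lwhy} need $r^{p+1}$ at the shortest length $n=d+1$, and another factor $r$ for every $r+1$ further disks.

\section{A Smaller Strip Size with $k+1$ Helpers}\label{sec:clifford}

For $r=2$, Theorem~\ref{thm:main} gives $\binom{2p}{p}$ with $p=\lfloor k/2\rfloor$. In this section we reduce it to $2^p$. The two values agree for $k\le3$, so we assume $k\ge4$.

First let $k=2e-1$ with $e\ge3$. Let $q>n$ be a prime power and let $\F=\F_{q^3}$. Choose distinct nonzero $a_1,\dots,a_n\in\F_q$ and an element $\theta\in\F\setminus\F_q$. Put $c_0=\theta$ and $c_1=-\theta-1$, and choose nonzero $c_2,\dots,c_{e-1}\in\F_q$ with sum $1$, which is possible because $q\ge3$. Then
\begin{equation}\label{eq:csum}
c_0+c_1+\dots+c_{e-1}=0 .
\end{equation}

Let $\Lambda^+$ and $\Lambda^-$ be the even and odd parts of the exterior algebra of $\F^e$. Each has dimension $\alpha=2^{e-1}$. For $0\le i<e$, let $\varepsilon_i$ be exterior multiplication by the $i$-th basis vector, and let $\iota_i$ be contraction with the $i$-th dual basis vector. These operators exchange $\Lambda^+$ and $\Lambda^-$ and satisfy the Clifford relations: each has square zero, $\varepsilon_i\iota_i+\iota_i\varepsilon_i=1$, and all other pairs anticommute. Define
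\[
\Gamma_i=\varepsilon_i,\qquad\Gamma_{k-i}=c_i^{-1}\iota_i\quad(0\le i<e),\qquad
Z(a)=\sum_{i=0}^{e-1}\bigl(a^i\iota_i+c_ia^{k-i}\varepsilon_i\bigr).
\]
For a polynomial $u(z)=\sum_{j=0}^ku_jz^j$, write $\Gamma(u)=\sum_ju_j\Gamma_j$. The Clifford relations and (\ref{eq:csum}) give
\begin{equation}\label{eq:cliff}
\Gamma(u)^2=\sum_{i=0}^{e-1}\frac{u_iu_{k-i}}{c_i},\qquad
Z(a)^2=a^k\sum_{i=0}^{e-1}c_i=0,\qquad
\Gamma_jZ(a)+Z(a)\Gamma_j=a^j .
\end{equation}

A file is a polynomial $\Psi(z)=\sum_{j=0}^k\Psi_jz^j$ with coefficients in $\Lambda^+$ such that
\begin{equation}\label{eq:trace}
\sum_{j=0}^k\Gamma_j\Psi_j=0 .
\end{equation}
Disk $h$ stores $\Psi(a_h)$. To help disk $f$, it sends $Z(a_f)\Psi(a_h)$.

\begin{theorem}\label{thm:clifford}
Let $k\ge4$ and $n\ge k+2$, and let $q>n+1$ be a prime power. There is an explicit $(n,k,k+1,2^{\lfloor k/2\rfloor})$ MSR code over $\F_{q^3}$ with helper-independent repair. For odd $k$, it is the code above.
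\end{theorem}
\begin{IEEEproof}
The case of even $k$ follows from that of $k+1$ by shortening, so let $k$ be odd.

We first show that $\Gamma(u)$ is invertible when $u=\prod_{h\in I}(z-a_h)$ for a set $I$ of $k$ disks. The coefficients of $u$ lie in $\F_q$, and $u_0u_k\ne0$. By (\ref{eq:cliff}), $\Gamma(u)^2$ is the scalar
\[
\frac{u_0u_k}{\theta}-\frac{u_1u_{k-1}}{\theta+1}+c\qquad\text{for some }c\in\F_q .
\]
Multiplied by $\theta(\theta+1)$, this becomes a polynomial in $\theta$ over $\F_q$ of degree at most two, with constant term $u_0u_k$. It is nonzero because $\theta$ has degree three over $\F_q$.

Next, suppose that the disks of $I$ all store zero. Then $\Psi(z)=u(z)s$ for some $s\in\Lambda^+$, and (\ref{eq:trace}) reads $\Gamma(u)s=0$. Hence $s=0$, and any $k$ disks determine the file. Condition (\ref{eq:trace}) imposes $\alpha$ equations on $(k+1)\alpha$ symbols, so the space of files has dimension exactly $k\alpha$.

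Now let disk $f$ fail, and write $Z=Z(a_f)$. The $k+1$ messages are values of the polynomial $Z\Psi(z)$, which has degree at most $k$. Interpolation gives every $Z\Psi_j$. By (\ref{eq:cliff}) and (\ref{eq:trace}),
\[
\sum_{j=0}^k\Gamma_j(Z\Psi_j)=\sum_{j=0}^ka_f^j\Psi_j-Z\sum_{j=0}^k\Gamma_j\Psi_j=\Psi(a_f),
\]
which is the lost content.

It remains to count the symbols in a message. Let $\rho^+$ and $\rho^-$ be the ranks of $Z$ on $\Lambda^+$ and $\Lambda^-$. Since $Z^2=0$, we have $\rho^++\rho^-\le\alpha$. Take $u$ as above with $f\in I$. Then $\Gamma(u)Z+Z\Gamma(u)=u(a_f)=0$. As $\Gamma(u)$ is invertible and exchanges $\Lambda^+$ and $\Lambda^-$, we get $\rho^+=\rho^-$. So every message to $f$ lies in a fixed space of dimension at most $\alpha/2$, and $\alpha/2$ symbols describe it.
\end{IEEEproof}

\noindent{\bf Example.} Let $k=5$, so that $(c_0,c_1,c_2)=(\theta,-\theta-1,1)$. Identify $\Lambda^2\F^3$ with $\F^3$ through the cross product. A disk then stores a scalar $s$ and a vector $v\in\F^3$. For a failed disk with point $a$, put $x=(c_0a^5,c_1a^4,c_2a^3)$ and $y=(1,a,a^2)$, so that $x\cdot y=0$. The operator $Z(a)$ maps $(s,v)$ to $(g,\,x\cdot v)$, where $g=sx+v\times y$. We have $g\cdot y=0$ and $g\times x=(x\cdot v)y$. Hence a helper needs to send only the last two coordinates of $g$.

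For $k=9$ and $k=11$, Theorem~\ref{thm:clifford} gives strip sizes $16$ and $32$, where \cite{dw,sym} need $70$ and $252$. It also improves on the value $2^{\lceil n/3\rceil}$ of \cite{wlhy} whenever $n>3\lfloor k/2\rfloor$.

\section{A Matching Lower Bound for Long Codes}\label{sec:lower}

We now show that, for large $r$, the strip size in Theorem~\ref{thm:main} cannot be improved as it was for $r=2$.

Let $V$ be a space of dimension $\alpha$. Following \cite{twb,ag}, call subspaces $H_1,\dots,H_{k-1}\subset V$ of dimension $\alpha/r$ a {\em repair family} if there are invertible maps $\Phi_{j,a}$ of $V$, for $j\in[k-1]$ and $a\in[r]$, such that $\Phi_{j,1}$ is the identity and
\begin{equation}\label{eq:family}
V=\bigoplus_{a=1}^r\Phi_{j,a}H_j,\qquad\Phi_{j,a}H_i=H_i\quad(i\ne j).
\end{equation}
Call the family {\em symmetric} if every permutation of its members is induced by a semilinear bijection of $V$. Such bijections preserve dimensions, sums and intersections.

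\begin{lemma}\label{lem:symmetric}
Fix $k$, $d$ and $\alpha$. Suppose that $(n,k,d,\alpha)$ MSR codes with helper-independent repair exist for arbitrarily large $n$, over fields that may depend on $n$. Then there is a symmetric repair family of $k-1$ subspaces in a space of dimension $\alpha$ over some field.
\end{lemma}
\begin{IEEEproof}
The proof is given in the appendix.
\end{IEEEproof}

We also use the Harder--Narasimhan filtration \cite{hn} of a space with subspaces. Let $Q$ be a nonzero space with subspaces $K_j$, $j\in S$. Its {\em slope} is $\sum_{j\in S}\dim K_j/\dim Q$. A subspace of $Q$ inherits the intersections with the $K_j$, and a quotient inherits their images. The numerator of the slope is additive over a subspace and its quotient, and it is a supermodular function of the subspace. So $Q$ has a unique largest subspace of maximum slope. Repeating this in the quotient gives a canonical filtration
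\[
0=Q_0\subset Q_1\subset\dots\subset Q_l=Q
\]
whose factors $Q_i/Q_{i-1}$ have strictly decreasing slopes. No subspace of a factor has larger slope than the factor. It follows that every nonzero quotient of $Q_i/Q_{i-1}$, and every nonzero quotient of $Q_i$, has slope at least that of $Q_i/Q_{i-1}$.

\begin{theorem}\label{thm:lower}
For every $p\ge2$ there is a function $\eta$ with $\eta(r)\to0$ as $r\to\infty$ such that the following holds. Let $k-1=(p-1)r+b$ with $1\le b\le r$, and let $d=k+r-1$. If $n$ is sufficiently large in terms of $k$ and $d$, then every $(n,k,d,\alpha)$ MSR code with helper-independent repair, over any field, satisfies
\[
\alpha\ \ge\ \Bigl(\frac br-\eta(r)\Bigr)\,\frac{r\,(k-1)^{p-1}}{(p-1)!}.
\]
In particular, $\alpha\ge(1-o(1))\binom{pr}{p}$ when $k=pr+1$.
\end{theorem}
\begin{IEEEproof}
Only finitely many values of $\alpha$ lie below the bound. By Lemma~\ref{lem:symmetric}, it therefore suffices to prove the bound for a symmetric repair family in a space $V$ of dimension $\alpha$. We may assume that $r$ is large and that $\alpha\le(k-1)^p$. Implied constants below depend only on $p$. Put $\gamma=r^{-1/(2p)}$.

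{\em States.} Let $S\subset[k-1]$. Let $U'\subset U$ be subspaces of $V$ preserved by all semilinear bijections that permute the $H_j$ and fix each $H_j$ with $j\notin S$. The space $Q=U/U'$ has the subspaces $K_j=((U\cap H_j)+U')/U'$ for $j\in S$. By symmetry they have a common dimension $\kappa$. Let $\Hom_S(Q,V)$ be the space of linear maps $f:Q\to V$ with $f(K_j)\subset H_j$ for all $j\in S$, and let $R\le\alpha^2$ be its dimension. We call $(Q,S,\mu)$ a {\em state} if $R\ge1$ and every nonzero quotient of $Q$ has slope at least $\mu$.

For the initial state, take $S=[k-1]$ and $\mu=(k-1)/r$, which is the slope of $V$. Let $Q$ be the first term of the filtration of $V$. The inclusion of $Q$ in $V$ shows that $R\ge1$, and we have $\kappa\le\alpha/r$.

{\em One step.} Consider a state with $\mu>\gamma$. The $K_j$ span $Q$, since the quotient by their sum would otherwise have slope zero. In particular, $\kappa\ge1$. A map in $\Hom_S(Q,V)$ is thus determined by its restrictions to the $K_j$. By symmetry, for each $j\in S$ the restrictions to $K_j$ form a space of dimension at least $R/|S|$.

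Fix $j\in S$ and let $S'=S\setminus\{j\}$. For $f_2,\dots,f_r\in\Hom_S(Q,V)$, the map $\sum_{a\ge2}\Phi_{j,a}f_a$ belongs to $\Hom_{S'}(Q,V)$. By (\ref{eq:family}), the map $K_j\to V/H_j$ that it induces determines the restrictions of all the $f_a$ to $K_j$. Maps in $\Hom_S(Q,V)$ induce zero. Therefore
\begin{equation}\label{eq:growth}
\dim\Hom_{S'}(Q,V)\ \ge\ R+(r-1)\frac{R}{|S|}\ \ge\ \Bigl(1+\frac1{2p}\Bigr)R .
\end{equation}
Take the filtration of $Q$ with respect to $S'$. It is canonical, so its terms have the invariance required of a state with index set $S'$. Deleting one index lowers a slope by at most $1$, and the last factor is a quotient of $Q$. So all factors have slope at least $\mu-1$. There are two cases.

1) Suppose that no factor of slope less than $\mu-\gamma$ has a nonzero element in its $\Hom_{S'}$. Let $Q'$ be the term of the filtration formed by the factors of slope at least $\mu-\gamma$. Restriction from $Q$ to $Q'$ is injective on $\Hom_{S'}(Q,V)$, because a nonzero map that vanishes on $Q'$ induces a nonzero map on a later factor. We pass to the state $(Q',S',\mu-\gamma)$. By (\ref{eq:growth}), $R$ grows by a factor of at least $1+1/(2p)$, and $\kappa$ does not increase.

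2) Otherwise, some factor $Q''=Q_i/Q_{i-1}$ has slope $\nu<\mu-\gamma$ and $\Hom_{S'}(Q'',V)\ne0$. We pass to the state $(Q'',S',\nu)$, and call this step a {\em drop} of size $\delta=\mu-\nu\in(\gamma,1]$. The quotient $Q/Q_{i-1}$ has slope at most $\nu$ with respect to $S'$ and at least $\mu$ with respect to $S$. The difference comes from $K_j$, so $\delta\dim Q''\le\kappa$. The new value of $\kappa$ is therefore
\begin{equation}\label{eq:drop}
\kappa''=\frac{\nu\dim Q''}{|S'|}\ \le\ \frac{\nu}{\delta\,|S'|}\,\kappa .
\end{equation}

{\em Counting the drops.} Repeat the step until $\mu\le\gamma$ or $p$ drops have occurred. Since $1\le R\le\alpha^2$, case 1) occurs at most $T=O(\log r)$ times in a row. Hence at least $k'=k-1-p(T+1)=(1-o(1))(k-1)$ indices always remain. Put $\xi=(pT+1)\gamma=o(1)$.

Let the $i$-th drop have size $\delta_i$ and lead to slope $\nu_i$. If $\nu_i>\gamma$, then $\kappa\ge1$ after this drop, and (\ref{eq:drop}) gives
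\begin{equation}\label{eq:product}
\frac\alpha r\ \ge\ \prod_{u=1}^{i}\frac{\delta_uk'}{\nu_u}.
\end{equation}
Suppose that the process stops with $\mu>\gamma$. Then (\ref{eq:product}) holds for $i=p$ and gives $\alpha\ge r(\gamma k'/p)^p=\Omega(r^{p+1/2})$. This contradicts $\alpha\le(k-1)^p$ for large $r$.

The process therefore stops with $\mu\le\gamma$, and the sizes of the drops add up to at least $p-1+b/r-\xi$. We may assume that $b/r>\xi$, as the theorem is otherwise trivial. Each drop has size at most $1$, so there are exactly $p$ drops. Moreover,
\[
\prod_{u=1}^{p-1}\delta_u\ \ge\ 1-\sum_{u=1}^{p}(1-\delta_u)\ \ge\ \frac br-\xi .
\]
Only $p-u$ drops follow the $u$-th, so $\gamma<\nu_u\le p-u+\xi$ for $u<p$. Now (\ref{eq:product}) with $i=p-1$ gives
\[
\alpha\ \ge\ (1-o(1))\Bigl(\frac br-\xi\Bigr)\frac{r\,(k-1)^{p-1}}{(p-1)!},
\]
which is the claimed bound. For $b=r$, the last fraction equals $(pr)^p/p!\ge\binom{pr}{p}$.
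\end{IEEEproof}

For $p=1$, the value $\alpha=r$ is optimal because $r$ divides $\alpha$. For fixed $p\ge2$, Theorem~\ref{thm:lower} also shows that the shortened codes of Theorem~\ref{thm:main} are optimal in this class up to a constant factor whenever $b/r$ is bounded away from zero.

\section{Discussions}\label{sec:discussion}

\subsection{Field Size and Disk I/O}
Theorem~\ref{thm:main} is an existence result. Over a large field a random choice of the $a_h$ and $x_h$ succeeds with high probability, but we have no closed formula for them. The field bound is polynomial in $r$ when $p$ and $n-d$ are fixed, and it can be exponential otherwise. The elliptic curve appears only in the proof, and neither encoding nor repair uses it. The codes of Theorem~\ref{thm:clifford} are explicit, with field size $O(n^3)$ for all $k\ge4$.

In both constructions a helper sends linear combinations of its blocks, and it may have to read its whole strip. They minimize the download. Unlike the MDR codes \cite{mdr}, they do not minimize disk reads, and they are not defined over $\F_2$.

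\subsection{Strip Size}
Theorem~\ref{thm:lower} concerns long codes with helper-independent repair, and its proof gives no useful estimate of the length at which it begins to apply. We do not know whether it holds when the messages may depend on the helper set. We also make no claim of optimality for short codes. For fixed $r\ge2$, $n=d+1$ and large $k$, the codes of \cite{lwhy} have a smaller strip size than ours.

For small $r$, the best length-independent strip size remains open. We do not know whether $2^{\lfloor k/2\rfloor}$ is optimal for $r=2$, or whether the Clifford construction has an analogue for $r=3$.

\section{Conclusion}\label{sec:conclusion}
We proved the conjecture of Duursma and Wang, so the product-matrix codes now extend to every rate, length and repair degree with strip size $\binom{pr}{p}$. The proof identifies a failure of repair with a section of a degree-zero bundle on an elliptic curve, and a suitable twist removes all such sections. For fixed $p$, $k=pr+1$ and large $r$, this strip size is asymptotically optimal among long linear codes with helper-independent repair, including the leading constant. For $r=2$ it is far from optimal, and Clifford algebras give explicit codes with strip size $2^{\lfloor k/2\rfloor}$.

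\appendix[Proof of Lemma~\ref{lem:symmetric}]
\begin{IEEEproof}
We first repeat the reduction of \cite{twb}, keeping track of the subspaces involved. Number the disks from $0$ to $n-1$. Let $N_h$ be the space of linear functionals of the file that disk $h$ stores, and let $S_{h,f}\subset N_h$ be the space it sends to $f$. Put $V=N_0$ and $H_f=S_{0,f}$. We claim that any $k-1$ of the subspaces $H_1,\dots,H_{n-1}$ form a repair family.

Let $J$ be the chosen set of $k-1$ indices, and let $J_0=J\cup\{0\}$. The space of all functionals is $\bigoplus_{j\in J_0}N_j$. Choose $r$ further disks $g_1,\dots,g_r$, and let $\pi_{a,j}:N_{g_a}\to N_j$ be the projection, for $j\in J_0$. It is an isomorphism by the MDS property. Repairing $f\in J$ from these $r$ disks and the other disks of $J_0$ gives
\[
N_f\ \subset\ \sum_{a=1}^rS_{g_a,f}+\sum_{j\in J_0\setminus\{f\}}S_{j,f}.
\]
Project onto $N_f$ and count dimensions. Each $S_{g_a,f}$ has dimension exactly $\beta$, and $N_f=\bigoplus_a\pi_{a,f}S_{g_a,f}$.

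Now let $s\in S_{g_a,f}$, and express $\pi_{a,f}s$ as a sum according to the inclusion above. By the direct sum decomposition, the term from $g_a$ is $s$ and the terms from the other $g_{a'}$ are zero. Projecting onto $N_j$ shows that $\pi_{a,j}s\in S_{j,f}$ for $j\in J_0\setminus\{f\}$. By dimension, $\pi_{a,j}S_{g_a,f}=S_{j,f}$.

For $j\in J$, put $T_{a,j}=\pi_{a,j}\pi_{a,0}^{-1}$. Then $T_{a,j}H_f=S_{j,f}$ for $f\in J\setminus\{j\}$, and $N_j=\bigoplus_aT_{a,j}H_j$. So the maps $\Phi_{j,a}=T_{1,j}^{-1}T_{a,j}$ satisfy (\ref{eq:family}), which proves the claim.

Being a repair family is a first-order condition on the entries of bases of the subspaces. The lengths $n$ are unbounded, so the compactness theorem gives a field $\K$ and an infinite sequence $H_1,H_2,\dots$ of $\beta$-dimensional subspaces of $\K^\alpha$ in which any $k-1$ terms form a repair family. This property survives field extension, so we may take $\K$ algebraically closed.

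Among the Zariski-closed subsets of the Grassmannian that contain $H_i$ for infinitely many $i$, choose a minimal one, $Y$, and discard the terms outside it. By minimality, $Y$ is irreducible, and each proper closed subset of $Y$ contains $H_i$ for only finitely many $i$. Choosing one coordinate at a time, we see that the tuples $(H_{i_1},\dots,H_{i_{k-1}})$ with distinct indices are dense in $Y^{k-1}$. The repair families form a constructible subset of $Y^{k-1}$ by Chevalley's theorem. This subset is dense, so it contains the generic point.

Let $\K'$ be an algebraic closure of the function field of $Y^{k-1}$. The generic point gives a repair family in $(\K')^\alpha$. A permutation of the factors of $Y^{k-1}$ induces an automorphism of the function field, which extends to $\K'$. Applied to each coordinate, this automorphism is a semilinear bijection of $(\K')^\alpha$ that permutes the members of the family accordingly. The family is therefore symmetric.
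\end{IEEEproof}

\end{document}
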